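# Bounded $\mathcal{PT}$-symmetric bright solitons of the nonlocal variable-coefficient Fokas–Lenells equation: even order and quantized frequency ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which bright multi-solitons of the $\mathcal{PT}$-invariant nonlocal Fokas–Lenells equation preserve the symmetry and remain bounded. Such solutions exist if and only if their order is even. For two-solitons we determine all spectra that carry one. The four spectral points must lie on a circle, an explicit angle condition must hold, and the ratio of the two internal frequencies must be an odd integer or one of exactly 86 further rational numbers. For some symmetric spectra bounded solutions exist, but all of them break the symmetry. The same ratios govern the two-soliton bound states inside an $N$-soliton, and every finite list of them is realized.

## 1 Introduction

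The nonlocal nonlinear Schrödinger equation of Ablowitz and Musslimani [1] has led to many integrable models that couple a field to its mirror image. Their multi-solitons are easy to write down, but typically collapse [2]. Regular ones have been sought through special arrangements of eigenvalues [3] and through sufficient conditions on the parameters [4]. For the nonlocal derivative equation, Zhou [5] obtained bounded solutions of arbitrary order, which have small parameters and do not decay in space.

For nonlocal versions of the Fokas–Lenells equation (FLE) [6], multi-solitons have been derived by Hirota's method [7], Darboux transformations [8], double Wronskians [9] and Cauchy matrices [10]. Global existence for small data is proved in [11] for the reverse space-time reduction without conjugation. Recently, Talukdar, Ramakrishnan, Nandy and Lakshmanan [12] applied the nonstandard bilinearization of [13] to the system

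$$
q_{xt}-\mathcal M q-(2\mathcal N q\tilde q+\Gamma)q_x=0,\qquad
\tilde q_{xt}-\mathcal M\tilde q+(2\mathcal N q\tilde q-\Gamma)\tilde q_x=0. \tag{1}
$$

Here $\mathcal M(t)$ and $\mathcal N(t)$ are even, and $\Gamma=h'/h$ with $h=\sqrt{\mathcal M/\mathcal N}$. A solution is *symmetry preserving* if $\tilde q(x,t)=\overline{q(-x,-t)}$. They found one- and two-soliton solutions and outlined a scheme for higher orders. Their symmetry-preserving examples have imaginary wave numbers, so they are not localized in $x$.

In this paper we ask for solutions that are at once symmetry preserving, localized and bounded. We show that their order must be even and that every even order occurs (Theorem 7). At order two we obtain a necessary and sufficient condition on the spectrum (Theorem 5). It involves the set $\mathcal R$ consisting of the positive odd integers and the following 86 numbers:

$$
2,4,6,\dots,136;\qquad
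\tfrac53,\tfrac73,\tfrac{11}3,\tfrac{13}3,\tfrac{17}3,\tfrac{19}3,\tfrac{23}3,\tfrac{25}3,\tfrac{29}3,\tfrac{31}3;\qquad
\tfrac32,\tfrac52,\tfrac72;\qquad \tfrac75,\tfrac95,\tfrac{11}5;\qquad \tfrac43;\qquad \tfrac97. \tag{2}
$$

To our knowledge, neither this classification nor bounded bound states with these unequal frequencies have been reported before. Determinant formulas for the solutions are known [9,10], and we claim no novelty for them.

Sec. 2 sets up the determinants and characterizes the symmetry. Sec. 3 treats one-, two- and $N$-soliton solutions in turn. Sec. 4 is a short conclusion.

## 2 Determinant solutions and $\mathcal{PT}$ symmetry

We assume that $\mathcal M\not\equiv0$ is continuous and that $h>0$ is $C^1$. The substitution $(q,\tilde q)=h(t)\,(u,v)(x,\int_0^t\mathcal M)$, implicit in [12], reduces (1) to

$$
u_{xt}=u+2uvu_x,\qquad v_{xt}=v-2uvv_x, \tag{3}
$$

and the symmetry becomes $v(x,t)=\overline{u(-x,-t)}$. We work with (3). If $\int_0^t\mathcal M$ is unbounded, it takes every real value, and all results transfer to $(q,\tilde q)/h$. Otherwise the results on symmetry, parity and existence still transfer, but the necessary conditions for boundedness need not.

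Choose distinct nonzero *nodes* $z_1,\dots,z_{2N}\in\mathbb C$ and nonzero constants $b_l$. Put $\Pi(z)=\prod_l(z-z_l)$ and

$$
\theta_l=\frac{x}{z_l}+z_lt,\qquad w_l=b_le^{\theta_l},\qquad
\langle F\rangle=\sum_l\frac{F(z_l)w_l}{\Pi'(z_l)} .
$$

The Cauchy–Binet formula expands the Hankel determinant $\tau_m=\det\langle z^{i+j}\rangle_{0\le i,j<m}$ as

$$
\tau_m=\sum_{|S|=m}\ \prod_{\substack{l,k\in S\\ l<k}}(z_l-z_k)^2\prod_{l\in S}\frac{w_l}{\Pi'(z_l)}
=(-1)^{m(m-1)/2}\sum_{|S|=m}\frac{\prod_{l\in S}w_l}{R_S}, \tag{4}
$$

where $R_S=\prod_{l\in S,\,k\notin S}(z_l-z_k)$. Let $\tilde\tau_m$ be $\tau_m$ with each $w_l$ replaced by $z_lw_l$. The *$N$-soliton* is

$$
u=\tau_{N+1}/\tau_N,\qquad v=\tilde\tau_{N-1}/\tilde\tau_N . \tag{5}
$$

Dividing numerators and denominators by the term with $S=\{N+1,\dots,2N\}$ gives the Hirota expansions of [12], with wave numbers $p_j=1/z_j$ and $p_j^*=-1/z_{N+j}$.

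**Lemma 1.** *Let $(\xi,\zeta)\in\mathbb R^2$ be such that the numbers $\theta_l(\xi,\zeta)$ are distinct, with real parts $\alpha_1\ge\dots\ge\alpha_{2N}$. As $\sigma\to+\infty$,*
$$\tau_m(\sigma\xi,\sigma\zeta)=e^{\sigma(\alpha_1+\dots+\alpha_m)}\big(A_m(\sigma)+o(1)\big),$$
*where $A_m$ is bounded and does not tend to zero. The same holds for $\tilde\tau_m$.*

*Proof.* The leading terms of (4) form a trigonometric sum $A_m$. Order the exponents by real part and then by imaginary part. The first $m$ form the only $m$-subset with their sum, so $A_m\not\equiv0$. ∎

The next proof uses the familiar link between orthogonal polynomials and Toda-type lattices [14]. The lattice structure of the FLE is described in [15], and a reflection identity like (7) appears in [10].

**Proposition 2.** *The pair (5) solves (3), and*

$$
\partial_t^2\log\tau_N=-uv_t-u^2v^2. \tag{6}
$$

*If hats refer to the constants $\hat b_l=1/(z_lb_l)$, then*

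$$
\tilde\tau_m(x,t)=(-1)^N\prod_l(z_lw_l)\;\hat\tau_{2N-m}(-x,-t),\qquad v(x,t)=\hat u(-x,-t). \tag{7}
$$

*Proof.* Passing to complements in (4) gives (7). For the rest we may work where no $\tau_m$ or $\tilde\tau_m$ vanishes, and then continue analytically.

Let $P_m$ be the monic orthogonal polynomials of $\langle\cdot\rangle$, and let $h_m=\langle P_m^2\rangle=\tau_{m+1}/\tau_m$, so that $u=h_N$. The derivatives $\partial_t$ and $\partial_x$ multiply the weights by $z$ and $z^{-1}$. Orthogonality gives $\partial_tP_N=-(h_N/h_{N-1})P_{N-1}$ and

$$
u_x=\langle z^{-1}P_N^2\rangle=P_N(0)\langle z^{-1}P_N\rangle,\qquad
u_{xt}=u+2\,\partial_tP_N(0)\,\langle z^{-1}P_N\rangle .
$$

Put $\delta=P_N(0)/P_{N-1}(0)$ and $zQ=P_N-\delta P_{N-1}$. Then $Q$ is the monic orthogonal polynomial of degree $N-1$ for $\langle z\,\cdot\rangle$, so $1/v=\langle zQ^2\rangle=-\delta h_{N-1}$. Hence $\partial_tP_N(0)=uvP_N(0)$, which proves the first equation in (3). The second follows from (7).

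Finally, $\partial_t(1/v)=\langle z^2Q^2\rangle=u+\delta^2h_{N-1}$, which gives $1/h_{N-1}=-v_t-uv^2$. Jacobi's identity $\partial_t^2\log\tau_N=h_N/h_{N-1}$ now yields (6). ∎

**Proposition 3.** *An $N$-soliton is symmetry preserving if and only if its nodes are closed under conjugation and*

$$
z_l\,b_l\,\overline{b_k}=1\quad\text{whenever } z_k=\bar z_l . \tag{8}
$$

*In particular, its real nodes are positive.*

*Proof.* By (7), the symmetry says that the data $(z_l,\hat b_l)$ and $(\bar z_l,\bar b_l)$ produce the same $u$. It therefore suffices to show that $u$ determines its data.

Continue $u$ to $\mathbb C^2$ and take a ray on which the $\operatorname{Re}\theta_l$ are distinct. Let $S$ index the $N$ largest, and let $l$ index the next. Along this ray, (4) gives

$$u\sim \frac{w_l}{\Pi'(z_l)}\prod_{k\in S}(z_l-z_k)^2 .$$

Every $l$ occurs in this way on an open cone. Indeed, the $2N-1$ real linear forms $\operatorname{Re}(\theta_k-\theta_l)$, $k\ne l$, are pairwise non-proportional. Along a generic path from a point to its negative they change sign one at a time, so somewhere exactly $N$ are positive. Thus $u$ determines the nodes, and then the $b_l$. ∎

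We call (5) *bright* if $u(x,0),v(x,0)\to0$ as $|x|\to\infty$. We call it *bounded* if $|\tau_{N+1}|\le K|\tau_N|$ and $|\tilde\tau_{N-1}|\le K|\tilde\tau_N|$ on $\mathbb R^2$ for some $K$.

**Lemma 4.**

*(i) An $N$-soliton is bright if and only if $N$ nodes lie in each of the open right and left half-planes. It then decays exponentially in $x$ for every $t$.*

*(ii) If it is bounded, then $\tau_N\tilde\tau_N$ has no real zero.*

*(iii) If it is bright and bounded, each circle $|z|=r$ contains equally many nodes, say $n$, in the two half-planes. For $n\ge1$, these $2n$ nodes carry a bounded $n$-soliton.*

*Proof.* By Lemma 1, boundedness along a ray forces $\alpha_{N+1}\le0\le\alpha_N$, and decay forces strict inequalities.

(i) Take $(\xi,\zeta)=(1,0)$. The converse follows from (4), since each denominator has a single dominant term as $x\to\pm\infty$.

(ii) Fix $x$. By Lemma 1, $u$ and $v$ are meromorphic in $t$, and being bounded they have no real poles. A real zero of $\tau_N$ would give a pole on the left of (6). Use (7) for $\tilde\tau_N$.

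(iii) Take $(\xi,\zeta)=(-r^2,1)$, for which $\operatorname{Re}\theta_l=(1-r^2/|z_l|^2)\operatorname{Re}z_l$. For all but finitely many $r$, exactly $N$ of these numbers must be positive. So the disc $|z|<r$ contains equally many right and left nodes, and the same follows for circles.

Now let $r$ be the radius of an occupied circle, and translate $(x,t)$ by $\sigma(-r^2,1)$. The weights on the circle change only by phases. Of the others, a set $D$ of $N-n$ grow, and the rest decay. Choose $\sigma\to\infty$ along a sequence on which all the phases tend to $1$, and divide $\tau_m$ and $\tilde\tau_m$ by their terms for $S=D$. By (4), the limits are the determinants of order $m-N+n$ for the nodes on the circle, with weights multiplied by $\prod_{k\in D}(z_l-z_k)^2$. The inequalities defining boundedness pass to the limit. ∎

## 3 Bounded bright solitons

### 3.1 One bright soliton solution

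A bright one-soliton has a single node in the left half-plane. Symmetry would make this node real and negative, contrary to Proposition 3. Hence every bright one-soliton breaks the symmetry, whatever the dispersion profile.

### 3.2 Bright two-soliton solution and frequency quantization

As Theorem 7 will show, the nodes of a bounded, symmetry-preserving bright two-soliton form a *quartet*

$$
z_{1,2}=re^{\pm i\gamma_+},\qquad z_{3,4}=-re^{\mp i\gamma_-},\qquad 0<\gamma_\pm<\pi/2 .
$$

Its internal frequencies are proportional to $\sin\gamma_\pm$. Let $\gamma$ be the larger and $\gamma'$ the smaller of the two angles, and put

$$\rho=\frac{\sin\gamma}{\sin\gamma'}\ge1,\qquad \Lambda=\cosh d=\frac{1+\cos\gamma\cos\gamma'}{\sin\gamma\sin\gamma'},\qquad d>0 .$$

For rational $\rho$, write $\rho=1+2k/\nu$ with $k/\nu$ in lowest terms. For $\rho>1$ and $0<\beta\le\pi/2$, define

$$
\beta'=\arcsin\frac{\sin\beta}{\rho},\qquad
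\kappa(\beta)=\tan\frac\beta2\tan\frac{\beta'}2,\qquad
\Phi(\beta)=\frac{\pi-\beta-\rho\beta'}2 .
$$

The function $\Phi$ is positive and decreasing, $\kappa$ is increasing, and $\kappa(\gamma)=e^{-d}$. For $0<\beta<\gamma$, define also

$$
E(\beta)=\rho\arcsin\frac{\kappa\sinh d}{1-\kappa\cosh d}-\arcsin\frac{\sinh d}{\cosh d-\kappa},\qquad \kappa=\kappa(\beta). \tag{9}
$$

**Theorem 5.**

*(a) A quartet carries a bounded two-soliton if and only if either $\rho=1$, or $\rho>1$ is rational and*

$$
\max\{\Phi(\beta),E(\beta)\}<\frac\pi\nu-\Phi(\gamma)\quad\text{for some }\beta\in(0,\gamma). \tag{10}
$$

*(b) This happens for some $\gamma$ if and only if $\rho\in\mathcal R$. The admissible angles then form an interval $(\gamma_*(\rho),\pi/2)$, with $\gamma_*=0$ for odd integers.*

*(c) A quartet satisfying (a) carries a bounded symmetry-preserving two-soliton unless $\nu$ is even and $\gamma_+>\gamma_-$. In that case all its bounded two-solitons break the symmetry.*

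#### The denominators

The scaling $(z_l,b_l)\to(Lz_l,L^{-1/2}b_l)$, $L>0$, preserves (8) and only rescales $x,t,u,v$. So we take $r=1$. With $X=x+t$ and $T=t-x$, write

$$
w_{1,2}=\pm i\,e^{\eta_+\pm i\phi_+},\qquad w_{3,4}=\pm i\,e^{\eta_-\pm i\phi_-},
$$

where $\eta_\pm=\pm X\cos\gamma_\pm+\eta_\pm^0$ and $\phi_\pm=T\sin\gamma_\pm+\phi_\pm^0$. The four complex constants are arbitrary, and (8) becomes

$$
\operatorname{Re}\eta^0_\pm=0,\qquad
\operatorname{Re}\phi_+^0\in\frac{\pi-\gamma_+}2+\pi\mathbb Z,\qquad
\operatorname{Re}\phi_-^0\in\frac{\gamma_-}2+\pi\mathbb Z. \tag{11}
$$

Let $A=|z_1-z_3|^2$ and $B=|z_1-z_4|^2$, so that $(B+A)/(B-A)=\Lambda$. Then $R_{\{1,2\}}=AB$, $R_{\{1,3\}}=B(B-A)$ and $R_{\{1,4\}}=-A(B-A)$, and complementary pairs have the same values. With $\eta=\eta_+-\eta_-$, formula (4) gives

$$
\tau_2=-\frac{2e^{\eta_++\eta_-}}{AB}\,(\cosh\eta-H),\qquad
H=\Lambda\cos\phi_+\cos\phi_-+\sin\phi_+\sin\phi_- . \tag{12}
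$$

The formula for $\tilde\tau_2$ is the same, with $(\phi_+,\phi_-)$ shifted by $(\gamma_+,\pi-\gamma_-)$. Replacing $(\eta_+,\phi_+)$ by $(\eta_++i\pi,\phi_++\pi)$ changes neither the weights nor (11). We may therefore assume $\cos\operatorname{Im}\eta\ge0$.

Suppose that $\rho$ is rational and $\tau_2$ has no real zero. Since $H$ is periodic in $T$, we have $|\cosh\eta-H|\ge c\cosh\operatorname{Re}\eta$ for some $c>0$. This is the case $N=2$ of the estimate

$$
|\tau_N|\ge c\prod_{l=1}^{2N}\big(1+|e^{\theta_l}|\big)\quad\text{on }\mathbb R^2, \tag{13}
$$

which bounds $u$ by (4). The same applies to $\tilde\tau_2$ and $v$.

For $\rho=1$, take $\eta_\pm^0=0$, $\phi_+^0=(3\pi-\gamma)/2+is$ and $\phi^0_-=\gamma/2-is$. Then (11) holds, and

$$\operatorname{Re}H\le\frac{\cos^2\gamma-\sin\gamma\cosh2s}{\sin^2\gamma}<0$$

for large real $s$. So $\tau_2\neq0$, the solution is bounded, and Theorem 5 holds in this case.

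From now on let $\rho>1$. Relabel $\phi_\pm$ as $\phi_j=\chi_j+is_j$, with index $1$ for the higher frequency. As $T$ varies, $s=(s_1,s_2)$ is fixed and $\chi=(\chi_1,\chi_2)$ runs along a level line of

$$\ell(\chi)=\chi_1-\rho\chi_2 .$$

Consider the closed set

$$\Sigma_s=\{\chi\in\mathbb R^2: H(\chi+is)\in[1,\infty)\}.$$

It is invariant under the lattice $\mathcal L$ generated by $(2\pi,0)$ and $(\pi,\pi)$. The group $\ell(\mathcal L)$ equals $(2\pi/\nu)\mathbb Z$ for rational $\rho$, and is dense otherwise.

#### The forbidden lines

**Lemma 6.**

*(i) For every $s$, the set $\ell(\Sigma_s)$ contains an interval $[-J,J]$ such that either $J\ge(\rho-1)\pi/2$, or $J\ge\Phi(\beta)=E(\beta)$ for some $\beta\in(0,\gamma)$.*

*(ii) If $\beta\in(0,\gamma)$ and $J>\max\{\Phi(\beta),E(\beta)\}$, then $\ell(\Sigma_s)\subset[-J,J]+\ell(\mathcal L)$ for some $s$.*

*Proof.* Put $\sigma_j=\tanh s_j$ and $C=\cosh s_1\cosh s_2$. Then

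$$
\begin{aligned}
\operatorname{Re}H&=a_0\cos\chi_1\cos\chi_2+a_1\sin\chi_1\sin\chi_2,\\
\operatorname{Im}H&=C\big[(\sigma_2-\Lambda\sigma_1)\sin\chi_1\cos\chi_2-(\Lambda\sigma_2-\sigma_1)\cos\chi_1\sin\chi_2\big],
\end{aligned} \tag{14}
$$

where $a_0=C(\Lambda-\sigma_1\sigma_2)>1$ and $a_1=C(1-\Lambda\sigma_1\sigma_2)$.

*The arcs.* In the square $|\chi_j|<\pi/2$ write $\chi_j=\operatorname{gd}y_j$, where $\operatorname{gd}y=\arctan\sinh y$. Let $O$ be the region $|y_1-y_2|<d$. For $\kappa\in\mathbb R\cup\{\infty\}$, let $\mathcal A_\kappa$ be the closure of the part of the curve $\tan\chi_2=\kappa\tan\chi_1$ lying in $O$.

For $\kappa\ne1$, the quantity $|y_1-y_2|$ increases strictly along each half of this curve. Its limit is $|\log\kappa|$ if $0<\kappa<\infty$, and is infinite otherwise. Hence $\mathcal A_\kappa$ is a compact arc, symmetric about the origin. For $e^{-d}\le\kappa\le e^d$ it joins the corners $\pm(\pi/2,\pi/2)$.

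For $\kappa=\kappa(\beta)$ with $\beta<\gamma$, the arc ends at $(y_1,y_2)=(y+d,y)$, where $\sinh y=\kappa\sinh(y+d)$. Solving for $y$ shows that at this endpoint

$$-\ell=\rho\operatorname{gd}y-\operatorname{gd}(y+d)=E(\beta). \tag{15}$$

The middle expression increases with $y\geq 0$. So $E$ increases from $-\operatorname{gd}d$ to $(\rho-1)\pi/2$ on $(0,\gamma)$.

On the half $\chi_1>0$ of the same curve, $d\ell/d\chi_1$ has the sign of $1-\rho\kappa-\kappa(\rho-\kappa)\tan^2\chi_1$. It vanishes at $P=((\pi-\beta)/2,\beta'/2)$, because there $d\chi_2/d\chi_1=\sin2\chi_2/\sin2\chi_1=1/\rho$. Thus $\ell$ rises from $0$ to $\ell(P)=\Phi(\beta)$ and then falls. Consequently $|\ell|\le\max\{\Phi(\beta),E(\beta)\}$ on $\mathcal A_{\kappa(\beta)}$, and $P\in O$ whenever $E(\beta)>0$.

*Part (i).* We first show that $H(\chi+is)\ne1$ for $\chi\in O$. The map $\operatorname{gd}$ sends the strip $|\operatorname{Im}Y|<\pi/2$ conformally onto $|\operatorname{Re}\phi|<\pi/2$. Writing $\phi_j=\operatorname{gd}Y_j$, we have

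$$H-1=\cos\phi_1\cos\phi_2\,\big[\cosh d-\cosh(Y_1-Y_2)\big].$$

So $H=1$ requires $Y_j=\tilde y_j+i\vartheta$ with a common $\vartheta$ and $|\tilde y_1-\tilde y_2|=d$. Now $\sinh y_j=\tan\chi_j=\sinh\tilde y_j/\cos\vartheta$, and this map $\tilde y\mapsto y$ has derivative at least $1$. Hence $|y_1-y_2|\ge d$, as claimed.

By (14), $H$ is real on some arc $\mathcal A_{\kappa_s}$. It equals $a_0>1$ at the origin, so $\mathcal A_{\kappa_s}\subset\Sigma_s$. Write $\ell(\mathcal A_{\kappa_s})=[-J,J]$. We claim that

$$J\ge E(\beta)\quad\text{whenever }0<E(\beta)\le\Phi(\beta). \tag{16}$$

If $\kappa(\beta)\le\kappa_s\le e^d$, the endpoints of the arc give (16).

For the other values of $\kappa_s$, follow a path that starts at $P$, decreases $\chi_2$ until $y_1-y_2=d$, and then runs along this boundary to $y_2=-\infty$. On the first part $\ell$ increases. On the second part $\ell=\operatorname{gd}(y+d)-\rho\operatorname{gd}y$ with $y=y_2$. This function has no interior minimum, since $\cosh y/\cosh(y+d)$ is decreasing, and it tends to $(\rho-1)\pi/2$. Along the whole path, therefore,

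$$\ell\ge\min\{\Phi(\beta),(\rho-1)\pi/2\}\ge E(\beta).$$

In the plane of $(\tan\chi_1,\tan\chi_2)$, the polar angle of the path moves continuously from $\arctan\kappa(\beta)$ to $\arctan e^d-\pi$. So the path meets every $\mathcal A_{\kappa_s}$ with $\kappa_s\notin[\kappa(\beta),e^d]$. This proves (16).

Either $E=\Phi$ somewhere in $(0,\gamma)$, or $E<\Phi$ throughout and we let $\beta\to\gamma$ in (16). This proves (i).

*Part (ii).* Let $\kappa=\kappa(\beta)$ and choose $\sigma_1=\varepsilon(1-\kappa\Lambda)$, $\sigma_2=\varepsilon(\Lambda-\kappa)$ with $\varepsilon>0$ small. Then $a_0\to\Lambda$ as $\varepsilon\to0$, and

$$a_1=1-\tfrac12\varepsilon^2(\Lambda^2-1)(e^d-\kappa)(e^{-d}-\kappa)+O(\varepsilon^4)\in(0,1).$$

In the closed square, $H$ is real only at the corners, where $|H|=a_1<1$, and on the curve $\tan\chi_2=\kappa\tan\chi_1$. On this curve, with $\omega=\tan\chi_1$,

$$H=\frac{a_0+a_1\kappa\omega^2}{\sqrt{(1+\omega^2)(1+\kappa^2\omega^2)}}>0 .$$

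Translation by $(\pi,0)$ or $(0,\pi)$ reverses the sign of $H$. So modulo $\mathcal L$, the set $\Sigma_s$ lies on this curve. Since $a_1<1$, the inequality $H\ge1$ implies

$$\omega^2\le\frac{a_0^2-1}{1+\kappa^2-2a_0a_1\kappa}\ \longrightarrow\ \frac{\Lambda^2-1}{1+\kappa^2-2\Lambda\kappa}\qquad(\varepsilon\to0).$$

The limit is the value of $\omega^2$ at the endpoints of $\mathcal A_\kappa$. Hence (ii) holds for small $\varepsilon$. ∎

#### Proof of Theorem 5(a) and (c)

By the shift noted after (12), modulo $\ell(\mathcal L)$ the lines belonging to $\tau_2$ and $\tilde\tau_2$ are

$$\ell=\mu\pm\Phi(\gamma)\quad\text{and}\quad\ell=\mu\mp\Phi(\gamma),$$

respectively. Here $\mu$ is a free real constant, and the upper signs apply when $\gamma_+>\gamma_-$.

Suppose the solution is bounded. By Lemma 4(ii), both curves $T\mapsto H$ avoid the curve $X\mapsto\cosh\eta$. We claim that they also avoid $[1,\infty)$. If $\cosh\eta$ is real, it traces this ray and there is nothing to prove. Otherwise it traces a hyperbola branch or the imaginary axis, and the ray lies in a component of the complement on which the real part is positive. But $\operatorname{Re}H$ is a trigonometric sum with mean zero, since $\rho\ne1$, so it cannot be everywhere positive. This proves the claim.

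Both numbers $\mu\pm\Phi(\gamma)$ therefore avoid $[-J,J]+\ell(\mathcal L)$, with $J>0$ as in Lemma 6(i). This forces $\rho$ to be rational and $J<\pi/\nu\le(\rho-1)\pi/2$. Hence, for some $\beta<\gamma$,

$$J\ge\Phi(\beta)=E(\beta)>\Phi(\gamma).$$

The two numbers are less than $2J$ apart, so they lie in the same gap between the forbidden intervals. The gap has length $2\pi/\nu-2J$, which gives (10). Their midpoint also lies in the gap, so

$$\mu\notin(2\pi/\nu)\mathbb Z. \tag{17}$$

Conversely, assume (10). Choose $J$ strictly between its two sides, $s$ as in Lemma 6(ii), $\eta_\pm^0=0$, and $\mu\equiv\pi/\nu$ modulo $2\pi/\nu$. Both lines then miss $\Sigma_s$, while $\cosh\eta\ge1$. So $\tau_2\tilde\tau_2\ne0$, and the solution is bounded by (13). This proves (a).

Condition (11) leaves $s$ free. It allows exactly the values

$$
\mu\in\pi(\mathbb Z+\rho\mathbb Z)\quad(\gamma_+>\gamma_-),\qquad
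\mu\in-\frac{k\pi}\nu+\pi(\mathbb Z+\rho\mathbb Z)\quad(\gamma_+<\gamma_-).
$$

For odd $\nu$ we have $\mathbb Z+\rho\mathbb Z=\nu^{-1}\mathbb Z$, so $\mu=\pi/\nu$ is allowed in both cases. For even $\nu$ we have $\mathbb Z+\rho\mathbb Z=2\nu^{-1}\mathbb Z$, and $k$ is odd. Then $\mu=\pi/\nu$ is allowed in the second case, while in the first every allowed value violates (17). This proves (c). ∎

#### Proof of Theorem 5(b)

For $\nu=1$, condition (10) always holds, because $\Phi<\pi/2$ and $E(\beta)<0$ for small $\beta$.

In general, increasing $\gamma$ at fixed $\rho$ and $\beta$ decreases $\Phi(\gamma)$ and $d$. The arc $\mathcal A_{\kappa(\beta)}$ shrinks, so $\max\{E(\beta),0\}$ does not increase. Since (10) is strict, the admissible angles form an interval $(\gamma_*,\pi/2)$. This interval is nonempty exactly when (10) holds at $\gamma=\pi/2$. We now take $\gamma=\pi/2$, so that $\cosh d=\rho$.

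*Monotonicity in $\rho$.* Fix $\beta$, and treat $\nu$ as independent of $\rho$. Both $\Phi(\beta)$ and $\Phi(\pi/2)$ increase with $\rho$. In (15) we have

$$\tanh y=\frac{(1-\cos\beta)\sqrt{1-\rho^{-2}}}{\cos\beta+\sqrt{1-\rho^{-2}\sin^2\beta}},$$

which also increases with $\rho$. Put $\chi_2=\operatorname{gd}y$ and $\chi_1=\operatorname{gd}(y+d)$. The derivative of (15) in $\rho$ at fixed $y$ is $\chi_2-\cos\chi_1/\sinh d$. Where $E\ge0$, we have

$$(\cosh d-1)\chi_2\ge\chi_1-\chi_2\ge d\cos\chi_1 .$$

Since $d\sinh d>\cosh d-1$, that derivative is then positive. Thus $\max\{E(\beta),0\}$ is nondecreasing in $\rho$. For each $\nu$, it remains only to find the last ratio for which (10) holds and to check that the next one fails.

*Large $\nu$.* Condition (10) requires $2\nu\Phi(\pi/2)<\pi$. For $\nu\ge8$, even the smallest candidate $\rho=1+2/\nu$ gives

$$2\nu\Phi(\pi/2)=(\nu+2)\arccos\frac\nu{\nu+2}-\pi\ge2\sqrt{\nu+2}-\pi>\pi .$$

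The same test excludes $\rho=8/3$ with $\nu=6$, and $\rho=11/7$ with $\nu=7$. In these cases $2\Phi(\pi/2)$ equals $0.545\ldots>\pi/6$ and $0.486\ldots>\pi/7$, respectively.

*The remaining cases.* Put $\lambda=\pi/\nu-\Phi(\pi/2)$. A value of $\beta$ with both $\Phi(\beta)$ and $E(\beta)$ below $\lambda$ proves (10). A value with both above $\lambda$ disproves it, because $\Phi$ decreases and $E$ increases. The table lists such values. Its entries are the elementary expressions defined above, rounded to the digits shown.

| $\nu$ | $\rho$ | $\beta$ | $\lambda$ | $\Phi(\beta)$ | $E(\beta)$ | (10) |
|---|---|---|---|---|---|---|
| 2 | 136 | 0.2874 | 1.28540 | 1.28537 | 1.28401 | holds |
| 2 | 138 | 0.287 | 1.28540 | 1.28576 | 1.31764 | fails |
| 3 | 31/3 | 0.865 | 0.7626 | 0.7574 | 0.7197 | holds |
| 3 | 35/3 | 0.85 | 0.7624 | 0.7699 | 0.8998 | fails |
| 4 | 7/2 | 1.2 | 0.5071 | 0.4991 | 0.2820 | holds |
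| 4 | 9/2 | 1.19 | 0.5042 | 0.5083 | 0.6863 | fails |
| 5 | 11/5 | 1.4 | 0.3620 | 0.3599 | 0.3225 | holds |
| 5 | 13/5 | 1.4 | 0.3561 | 0.3654 | 0.6112 | fails |
| 6 | 4/3 | 1.45 | 0.3036 | 0.2859 | −0.1168 | holds |
| 7 | 9/7 | 1.53 | 0.2363 | 0.2336 | 0.0866 | holds |

The first row is the tightest. There $\Phi(\pi/2)=0.285394$ and $\rho\beta'=0.283460$, and the two arcsines in (9) are $0.0209383$ and $1.563596$.

For $\nu=2,\dots,7$, the admissible $k$ are thus those coprime to $\nu$ and not exceeding $135,14,5,3,1,1$, respectively. These give exactly the list (2). ∎

For odd integers $\rho>1$ the parameters can be chosen explicitly. Take $\eta_\pm^0=0$, $\mu=\pi$ and any $s\ne0$ with $\tanh s_2=\Lambda\tanh s_1$. By (14), $H$ is real only where $\cos\chi_1\sin\chi_2=0$. At those points either $|H|\le\cosh s_1/\cosh s_2<1$ or $H=-a_0\cos\Phi(\gamma)<0$, so neither denominator vanishes.

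### 3.3 $N$-bright soliton solution

**Theorem 7.**

*(a) Every symmetry-preserving bright $N$-soliton has even $N$.*

*(b) If it is bounded, it has no real nodes, and each circle $|z|=r$ contains the same even number of nodes in both half-planes. On a circle with exactly four nodes, they form a quartet satisfying Theorem 5(a). In particular, its frequency ratio belongs to $\mathcal R$.*

*(c) Conversely, take any $n$ quartets that carry bounded symmetry-preserving two-solitons. Rescale them to radii $r_1<\dots<r_n$, each sufficiently large in terms of the preceding ones. Their union carries a symmetry-preserving $2n$-soliton that is real analytic and bounded on $\mathbb R^2$ and decays exponentially in $x$.*

*Proof.* (a) By Lemma 4(i), there are $N$ nodes in the left half-plane. By Proposition 3, they are nonreal and occur in conjugate pairs.

(b) The left nodes on each circle are even in number, so by Lemma 4(iii) the right ones are too. The nonreal right nodes pair off, which excludes the node $z=r$. The last statements follow from Lemma 4(iii) and Theorem 5.

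(c) By induction, it suffices to show that two sets of data satisfying (8) and (13) can be merged into one with the same properties. Let them be $(z_l,b_l)$ of order $N$ and $(z'_l,b_l')$ of order $N'$. Join the first set to $(Lz_l',L^{-1/2}b'_l)$ with $L$ large. The union satisfies (8).

In the expansion (4) of its denominator, write $S=S_1\cup S_2$ with $|S_1|=N+j$ and $|S_2|=N'-j$. The number of factors of $R_S$ that involve a large node is

$$(N'^2-j^2)+(N+j)(N'+j)+(N-j)(N'-j)=N'^2+2NN'+j^2 .$$

The constants $b_l$ contribute a factor $L^{-(N'-j)/2}$. Relative to $j=0$, the coefficients with $j\ne0$ therefore have size $O(L^{j/2-j^2})=O(L^{-1/2})$.

For $j=0$, the factors of $R_S$ that mix the two sets have product

$$(-1)^{NN'}L^{2NN'}\Big(\prod_l z'_l\Big)^N\big(1+O(L^{-1})\big),$$

whose leading term does not depend on $S$. Hence, up to a nonzero constant factor, the denominator of the union equals

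$$\tau_N(x,t)\,\tau'_{N'}(x/L,Lt)+O(L^{-1/2})\prod_l\big(1+|e^{\theta_l}|\big)$$

uniformly on $\mathbb R^2$. Here the product runs over all nodes of the union. For large $L$, the estimate (13) for the two factors gives (13) for the union.

Thus $u$ is analytic and bounded, and by symmetry so is $v$. The decay follows from Lemma 4(i). ∎

The quartet of radius $r_j$ describes a bound state moving along $x+r_j^2t=\text{const}$. The solutions in (c) are therefore collisions of $n$ such states, and they remain regular throughout the interaction. By Theorem 5(c), every finite list of ratios from $\mathcal R$ is realized.

## 4 Conclusion

Bounded symmetry-preserving bright solitons of the nonlocal FLE exist exactly in even orders, and they give regular solutions of (1) for every dispersion profile considered here. At order two, the possible spectra are completely described by Theorems 5 and 7(b). Besides the odd integers, only the 86 frequency ratios in (2) occur. When $\nu$ is even, one of the two orientations of the quartet forces every bounded solution to break the symmetry.

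The classification concerns the family (5), whose nodes are distinct. For higher orders we have not determined the least separation of radii needed in Theorem 7(c), nor the admissible circles with eight or more nodes. These questions, and the stability of the new bound states, remain open.

## References

1. M. J. Ablowitz, Z. H. Musslimani, Phys. Rev. Lett. **110**, 064105 (2013).
2. J. Yang, *General N-solitons and their dynamics in several nonlocal nonlinear Schrödinger equations*, arXiv:1712.01181.
3. V. S. Gerdjikov, A. Saxena, *Complete integrability of nonlocal nonlinear Schrödinger equation*, arXiv:1510.00480.
4. W.-J. Tang, Z.-N. Hu, L. Ling, Commun. Theor. Phys. **73**, 105001 (2021).
5. Z.-X. Zhou, *Darboux transformations and global solutions for a nonlocal derivative nonlinear Schrödinger equation*, arXiv:1612.04892.
6. J. Lenells, A. S. Fokas, Nonlinearity **22**, 11 (2009).
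7. W.-X. Zhang, Y. Liu, *Integrability and multisoliton solutions of the reverse space and/or time nonlocal Fokas–Lenells equation*, Nonlinear Dyn. **108**, 2531 (2022).
8. R. Fan, Z. Zhang, B. Li, Commun. Theor. Phys. **72**, 125007 (2020).
9. S.-Z. Liu, J. Wang, D.-J. Zhang, *The Fokas–Lenells equations: bilinear approach*, arXiv:2104.04938.
10. S. Li, S. Liu, D.-J. Zhang, *From the self-dual Yang–Mills equation to the Fokas–Lenells equation*, arXiv:2411.10807.
11. Z. Yan, G. Zhang, G. Zhu, *On the global well-posedness for the nonlocal Fokas–Lenells equation with the weighted Sobolev initial data on the line*, arXiv:2607.19649.
12. S. Talukdar, R. Ramakrishnan, S. Nandy, M. Lakshmanan, *$\mathcal{PT}$-invariant nonlocal variable-coefficient Fokas–Lenells equation: nonstandard Hirota bilinearization, symmetry-preserving and breaking multi-soliton solutions*, arXiv:2609.22357.
13. S. Stalin, M. Senthilvelan, M. Lakshmanan, Phys. Lett. A **381**, 2380 (2017).
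14. S. Kharchev, A. Mironov, A. Zhedanov, *Faces of relativistic Toda chain*, arXiv:hep-th/9606144.
15. V. E. Vekslerchik, Nonlinearity **24**, 1165 (2011).
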